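\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\iu}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sd}{\mathsf d}
\newcommand{\sm}{\mathsf m}
\newcommand{\sF}{\mathsf F}
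\newcommand{\sH}{\mathsf H}
\newcommand{\sR}{\mathsf R}
\newcommand{\sX}{\mathsf X}
\newcommand{\tO}{\widetilde O}
\newcommand{\h}{\mathrm h}
\newcommand{\Hs}{H_{\mathrm s}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\title[Long-range forces in quantum electrodynamics]{On Long-Range Attraction and Repulsion of Neutral Molecules in Quantum Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Lieb and Thirring, any two neutral molecules can be oriented so that they attract each other at large distances. We show that this fails when the electrons are coupled to the quantized electromagnetic field. In the standard model of non-relativistic quantum electrodynamics, with spin and at small coupling, a hydrogen atom and a helium atom at a large distance $L$ repel each other with an energy proportional to $L^{-6}$. Two hydrogen atoms attract like $L^{-3}$, and two helium atoms like $L^{-7}$. These laws follow from an expansion of the ground state energy of two general molecules which stay neutral when separated. The expansion holds for all values of the charge and of the ultraviolet cutoff, with no infrared cutoff and no dipole approximation. It reaches the order $L^{-3}$ for arbitrary ground state eigenspaces, $L^{-6}$ if one of them is one-dimensional, and $L^{-7}$ if both are.
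\end{abstract}

\maketitle
\tableofcontents

Two neutral molecules at a large distance $L$ interact through their permanent multipole moments and through the van der Waals force. The sign of the multipolar energy depends on the orientations, while the van der Waals energy is always negative. Lieb and Thirring \cite{LT} proved for the Schr\"odinger Hamiltonian that there are always orientations for which the interaction energy is at most $-C/L^6$, with $C>0$. This universal attraction is the reason why every neutral molecule has an equilibrium shape in the Born--Oppenheimer approximation. It also underlies the mathematical study of isomerizations begun by Lewin \cite{Le}. The exact asymptotics were derived in \cite{MoSi,AS} for atoms and in \cite{AL} for molecules.

It is natural to ask whether this picture survives relativistic corrections. For a semirelativistic kinetic energy it does. This was shown for atoms in \cite{BHHV}, and for molecules by Anapolitanos, Olivieri and Zalczer \cite{AOZ}. They found a strictly positive van der Waals constant for every choice of ground states, and used their expansion to bound isomerization paths. In these models the particles still interact instantaneously. At large distances the finite speed of light matters more than the form of the kinetic energy, and one has to include the radiation field. By fourth order perturbation theory, Casimir and Polder \cite{CP} predicted that $L^{-6}$ is then replaced by $L^{-7}$. Their coefficient was extended to anisotropic molecules in \cite{CrP} and to magnetic polarizabilities in \cite{FS}.

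The mathematical framework for this question is the Pauli--Fierz Hamiltonian, for which ground states exist at all values of the parameters \cite{BFS,GLL,LL}. The ground state energy is not isolated in the spectrum, so the Feshbach method of \cite{AS,AL,AOZ} does not apply. Miyao and Spohn \cite{MS} obtained the $L^{-7}$ law for two spinless hydrogen atoms from a cumulant expansion, without controlling its remainder. Koppen \cite{Ko} studied the coefficients of the perturbation series in the dipole approximation. Miyao \cite{Mi} proved an $L^{-7}$ law for harmonically bound electrons, also in the dipole approximation. An approximate model of an atom in front of a wall was treated in \cite{Ol}.

Here we expand the energy for the full Hamiltonian, with any number of electrons and with the coupling of the spins to the magnetic field. The result depends on the degeneracy of the ground states. The radiation field cancels the $L^{-6}$ attraction between fluctuating dipoles, but it does not affect static fields. A molecule with a degenerate ground state can have a static magnetic field of order $L^{-3}$, and a diamagnetic partner is pushed out of this field with an energy of order $L^{-6}$. This is larger than the Casimir--Polder attraction. We prove that this happens for hydrogen and helium. Thus the Lieb--Thirring theorem fails in this model for every power of $L$, and the Casimir--Polder law is not universal either. Repulsive magnetic contributions are known in the physics literature at the level of perturbation theory, see \cite{FS,BSSS}.

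The next section contains the model and the statements. Sections \ref{sec:main} and \ref{sec:atoms} prove the two main theorems. The appendices contain general tools and the analysis of a single molecule.

\section{Model and main results}

\subsection{The Pauli--Fierz Hamiltonian for molecules}
We use Heaviside--Lorentz units in which $\hbar$, the speed of light and the electron mass are $1$. The electron has charge $-q<0$, and $\lambda:=q^2/4\pi$ is the fine structure constant. The nuclei are fixed at distinct points $Y=(y_l)$ and have atomic numbers $\cZ=(Z_l)$, with sum $|\cZ|$. The electrons have positions $X=(x_1,\dots,x_N)$, and $|X|:=\max_i|x_i|$.

Let $\mathcal F$ be the bosonic Fock space over the transverse vector fields in $L^2(\R^3;\C^3)$. We write $\omega=|k|$, $\omega'=|k'|$, $\omega_i=|k_i|$, and we suppress the vector index of the annihilation operator $a(k)$. The field energy is $H_f=\int\omega\,a^*(k)a(k)\dd k$, and $\Phi(f):=(a(f)+a^*(f))/\sqrt2$. The ultraviolet cutoff is a radial function $\varphi\in C_c^\infty(\R^3;[0,1])$ which equals $1$ near the origin. We define $g_x=(g_{x,1},g_{x,2},g_{x,3})$ and the fields by
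\[
g_{x,a}(k):=\frac{e^{-\iu k\cdot x}}{(2\pi)^{3/2}\omega^{1/2}}\Big(e_a-\frac{k_a k}{\omega^2}\Big),\qquad A(x):=\Phi(\varphi g_x),\qquad B:=\curl A .
\]
With $\Pi_i:=-\iu\nabla_i+qA(x_i)$ and the Pauli matrices $\sigma_i$, the Hamiltonian on $\bigwedge^NL^2(\R^3;\C^2)\otimes\mathcal F$ is
\begin{equation}\label{eq:H}
H_N(Y,\cZ):=\sum_{i=1}^N\Big(\frac12\Pi_i^2+\frac q2\sigma_i\cdot B(x_i)\Big)+\lambda I_N+H_f,
\end{equation}
where
\[
I_N:=-\sum_{i,l}\frac{Z_l}{|x_i-y_l|}+\sum_{i<i'}\frac1{|x_i-x_{i'}|}+\sum_{l<l'}\frac{Z_lZ_{l'}}{|y_l-y_{l'}|}.
\]
It is defined by its quadratic form. The form norm is equivalent to
\[
\|\phi\|_+:=\big(\|\nabla\phi\|^2+\|(H_f+1)^{1/2}\phi\|^2\big)^{1/2},
\]
and $\|\cdot\|_-$ denotes the dual norm. Let $E_N(Y,\cZ)$ be the bottom of the spectrum, and let $E_N^{\rm free}$ be the same quantity without nuclei. Lieb and Loss \cite[Theorem 3.1]{LL} proved that for $N=|\cZ|$, and for all $q$ and $\varphi$, there is a ground state and
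\begin{equation}\label{eq:LL}
E_N(Y,\cZ)<\min_{0\le N'<N}\big(E_{N'}(Y,\cZ)+E^{\rm free}_{N-N'}\big).
\end{equation}
The Hamiltonian commutes with an antiunitary time reversal, which preserves $x_i$ and changes the signs of $\Pi_i$, $\sigma_i$ and $A$.

Let $N=|\cZ|$, and write $H$ and $E$ for the Hamiltonian and its ground state energy. We put $K:=H-E$, and let $P$ be the projection onto $\cG:=\ker K$. For small $\epsilon>0$, let $H^\epsilon$ be obtained by deleting the photon modes $|k|<\epsilon$ and confining the electrons to $|X|<(\log\epsilon)^2$, with Dirichlet conditions. We set
\[
E^\epsilon:=\inf\spec H^\epsilon,\qquad K^\epsilon:=H^\epsilon-E^\epsilon,\qquad P^\epsilon:=\one(K^\epsilon\le\epsilon/2),\qquad \cG^\epsilon:=\Ran P^\epsilon .
\]
The value $\epsilon=0$ refers to $H$ itself.

An \emph{observable} is a permutation invariant operator $S=f_0(X)+\sum_if_i(X)\cdot\Pi_i$ with complex coefficients, where $f_0$ may act on the spins and
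\[
|f_0|+\sum_{i\ge1}(|f_i|+|\nabla f_i|)\le C(1+|X|)^{10}.
\]
Here $\Pi_i$ is the kinetic momentum of the Hamiltonian under consideration. Estimates depend on $S$ only through $C$. The \emph{static response} is the matrix
\[
\sR^\epsilon(S,S'):=P^\epsilon S\,(K^\epsilon)^{-1}(1-P^\epsilon)\,S'P^\epsilon,\qquad \sR:=\sR^0 ,
\]
understood as a form. Since $K$ has no gap, it is not obvious that $\sR$ is finite. We write $x\lesssim y$, or $x=\tO(y)$, if $|x|\le C|\log\epsilon|^Cy$ for some constant $C$.

\begin{theorem}[Infrared regularity of one molecule]\label{thm:IR}
The space $\cG$ has finite dimension. For small $\epsilon>0$ and all observables $S,S'$ the following hold.
\begin{itemize}
\item[(a)] $\dim\cG^\epsilon=\dim\cG$ and $|E^\epsilon-E|+\|K^\epsilon P^\epsilon\|\lesssim\epsilon^3$.
\item[(b)] $\|\one(K^{\epsilon'}\le\epsilon/8)(1-P^{\epsilon'})SP^{\epsilon'}\|\lesssim\epsilon$, uniformly in $0\le\epsilon'\le\epsilon$.
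\item[(c)] $\sR(S,S')$ is finite. Under a unitary identification of $\cG^\epsilon$ with $\cG$, independent of $S$ and $S'$,
\[
P^\epsilon SP^\epsilon=PSP+\tO(\epsilon^2),\qquad \sR^\epsilon(S,S')=\sR(S,S')+\tO(\epsilon).
\]
\end{itemize}
\end{theorem}

The proof is in Appendix \ref{app:IR}. Summing (b) over dyadic energy intervals gives, for $0\le s\le1$, $\epsilon'+s\ge\epsilon$ and unit vectors $\psi\in\cG^{\epsilon'}$,
\begin{equation}\label{eq:dyadic}
\begin{gathered}
\|(K^{\epsilon'}+s)^{-1}(1-P^{\epsilon'})S\psi\|_+\lesssim1,\\
P^{\epsilon'}S(K^{\epsilon'}+s)^{-1}(1-P^{\epsilon'})S'P^{\epsilon'}=\sR^{\epsilon'}(S,S')+\tO(s).
\end{gathered}
\end{equation}

\subsection{Two rigid molecules: the model}
We consider molecules $(Y_j,\cZ_j)$ with $N_j=|\cZ_j|$ electrons, $j=1,2$, and put $N=N_1+N_2$. As in \cite{AL,AOZ}, for $\tau=(L,U,V)\in(0,\infty)\times\mathrm{SO}(3)^2$ we study
\[
\boxed{\cE_\tau:=E_N\big((UY_1,VY_2+Le_1),(\cZ_1,\cZ_2)\big).}
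\]
We absorb the rotations in $Y_1$ and $Y_2$, and call $z_1=0$ and $z_2=Le_1$ the centers of the molecules. The objects of the previous subsection get an index $j$, and are expressed in coordinates relative to $z_j$. By rotation covariance, all our estimates are uniform in $U$ and $V$. We make the usual assumption that the separated molecules are neutral.

\begin{condition}[Neutr]
$E_1+E_2<E_{n}(Y_1,\cZ_1)+E_{N-n}(Y_2,\cZ_2)$ for all $0\le n\le N$ with $n\ne N_1$.
\end{condition}

The expansion involves the following objects.
\begin{itemize}
\item The electric and magnetic dipole moments of molecule $j$ are
\[
d_j:=q\sum_lZ_ly_l-q\sum_ix_i,\qquad m_j:=-\frac q2\sum_i(x_i\times\Pi_i+\sigma_i).
\]
We put $\sd_j:=P_jd_jP_j$ and $\sm_j:=P_jm_jP_j$. If $\dim\cG_j=1$, then $\sm_j=0$ by time reversal.
\item The electric and magnetic polarizabilities, whose entries are matrices on $\cG_j$, are
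\begin{align*}
\alpha_j^{ab}&:=\sR_j(d_{j,a},d_{j,b})+\sR_j(d_{j,b},d_{j,a}),\\
\beta_j^{ab}&:=\sR_j(m_{j,a},m_{j,b})+\sR_j(m_{j,b},m_{j,a})-\frac{q^2}4\sum_iP_j\big(|x_i|^2\delta_{ab}-x_{i,a}x_{i,b}\big)P_j .
\end{align*}
\item We use the $3\times3$ matrices $T:=\frac1{4\pi}\diag(2,-1,-1)$, $T':=\frac5{128\pi^3}\diag(4,-3,-3)$ and $\Gamma:v\mapsto e_1\times v$.
\item The Coulomb interaction $I_\tau$ between the two molecules has a Taylor series $\sum_{p\ge3}L^{-p}f_p(X_1,X_2)$, where the $f_p$ are polynomials and $f_3=-d_1\cdot Td_2$. The multipolar interactions are the matrices $\sF_p:=P_1P_2f_pP_1P_2$ on $\cG_1\otimes\cG_2$. Let $j':=3-j$. If $\dim\cG_{j'}=1$, then $f_{p,j}(X_j)$ denotes the expectation of $f_p$ in the ground state of molecule $j'$.
\item If $\dim\cG_2=1$, we define the Hermitian matrix
\begin{multline}\label{eq:C6}
\mathsf C_6:=\tfrac12(T\sd_2)\cdot\alpha_1(T\sd_2)+\tfrac12(T\sd_1)\cdot\alpha_2(T\sd_1)+\tfrac12(T\sm_1)\cdot\beta_2(T\sm_1)\\
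-\iu\sum_{a,b}\Big(\alpha_2^{ab}\big[(T'\sd_1)_a,(\Gamma\sm_1)_b\big]-\beta_2^{ab}\big[(T'\sm_1)_a,(\Gamma\sd_1)_b\big]\Big).
\end{multline}
\item If $\dim\cG_1=\dim\cG_2=1$, we put $C_7:=2\Re\sum_j\sR_j(f_{3,j},f_{4,j})$ and
\begin{equation}\label{eq:CCP}
C_{\rm CP}:=\frac{\mathcal Q(\alpha_1,\alpha_2)+\mathcal Q(\beta_1,\beta_2)-7\tr\big(\alpha_2\Gamma\beta_1\Gamma^T+\beta_2\Gamma\alpha_1\Gamma^T\big)}{128\pi^3},
\end{equation}
where $\mathcal Q(\alpha_1,\alpha_2):=13\tr(\alpha_1\alpha_2)-56(\alpha_1\alpha_2)^{11}+63\,\alpha_1^{11}\alpha_2^{11}$.
\end{itemize}

\subsection{Two rigid molecules: new results}

\begin{theorem}[Expansion of the energy]\label{thm:main}
Let $q$ and $\varphi$ be arbitrary, and assume Condition \textup{(Neutr)}. For every $\varepsilon>0$ the following hold as $L\to\infty$, uniformly in $U$ and $V$.
\begin{itemize}
\item[(a)] With no assumption on the ground states,
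\[
\cE_\tau=E_1+E_2-\frac{\max\spec(\sd_1\cdot T\sd_2+\sm_1\cdot T\sm_2)}{L^3}+O(L^{-4+\varepsilon}).
\]
\item[(b)] If $\dim\cG_2=1$, then
\[
\cE_\tau=E_1+E_2+\min\spec\Big(\sum_{p=3}^6\frac{\sF_p}{L^p}-\frac{\mathsf C_6}{L^6}\Big)+O(L^{-7+\varepsilon}).
\]
\item[(c)] If $\dim\cG_1=\dim\cG_2=1$, then
\[
\cE_\tau=E_1+E_2+\sum_{p=3}^7\frac{\sF_p}{L^p}-\frac{\mathsf C_6}{L^6}-\frac{C_7+C_{\rm CP}}{L^7}+O(L^{-8+\varepsilon}).
\]
\end{itemize}
\end{theorem}

The matrix $\mathsf C_6$ takes the place of the positive van der Waals constant of \cite{AL,AOZ}. London's contribution, in which both molecules are excited, is absent. The first three terms of \eqref{eq:C6} describe the polarization of each molecule by the static field of the other. The commutators vanish if all ground states of the first molecule have the same electric dipole moment. The constant \eqref{eq:CCP} has the form predicted in \cite{CP,CrP,FS}, with the exact polarizabilities of the molecules coupled to the field.

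For the two lightest atoms we can check all hypotheses and determine the signs.

\begin{theorem}[Hydrogen and helium repel each other]\label{thm:atoms}
Fix a cutoff function $\varphi_1$ and let $\varphi(k)=\varphi_1(k/\lambda^2)$. There is $\lambda_0>0$ such that the following holds for $0<\lambda<\lambda_0$. Helium has a simple ground state, with scalar polarizabilities $\alpha>0$ and $\beta<0$. Hydrogen has a two-dimensional ground state eigenspace, on which $\sm=-\mu\sigma$ in a suitable basis, with $\mu\ne0$. For every $\varepsilon>0$, as $L\to\infty$,
\[
\cE_\tau-E_1-E_2=
\begin{cases}
-\dfrac{\mu^2}{2\pi L^3}+O(L^{-4+\varepsilon})&\text{for }\mathrm H\text{ and }\mathrm H,\\[3mm]
+\dfrac{3\mu^2|\beta|}{16\pi^2L^6}+O(L^{-7+\varepsilon})&\text{for }\mathrm H\text{ and }\mathrm{He},\\[3mm]
-\dfrac{23(\alpha^2+\beta^2)+14\alpha|\beta|}{64\pi^3L^7}+O(L^{-8+\varepsilon})&\text{for }\mathrm{He}\text{ and }\mathrm{He}.
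\end{cases}
\]
\end{theorem}

\begin{remark}
The choice of $\varphi$ means that the cutoff is an arbitrary fixed multiple of the Rydberg energy. Attraction and repulsion refer to the sign of the interaction energy. Thus every path which separates H from He passes strictly above the dissociation threshold. This does not exclude binding at a finite distance. A formal comparison with the Casimir--Polder term puts the onset of the repulsion at a distance of order $\lambda^{-5}$ Bohr radii, far beyond the range relevant to chemistry.
\end{remark}

\subsection{Sketch of the proof of Theorem \ref{thm:main}}

\subsubsection*{\bf Step 1. Reduction to soft photons}
Photons with $|k|\gg1/L$ do not transmit a force over the distance $L$, so each molecule may be given its own copy of them. On the remaining soft photons we perform the gauge transformation of Power, Zienau and Woolley \cite{PZ,Wo}. It produces a potential which cancels the Coulomb interaction of the charge fluctuations. Photons with $|k|$ below roughly $L^{-3}$ can be deleted, which opens a small gap.

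\subsubsection*{\bf Step 2. Merging the photon clouds}
The interaction of a molecule with its own soft photons is much larger than the precision we need. We therefore start from the exact ground states of the two molecules, each with its own soft photons. We merge the two photon clouds with the identification operator of scattering theory \cite{HS,DG}. The only terms left over are those in which one molecule absorbs photons from the cloud of the other.

\subsubsection*{\bf Step 3. The effective matrix}
Second order perturbation theory in these terms gives a matrix on $\cG_1\otimes\cG_2$. Theorem \ref{thm:IR} replaces the missing spectral gap in the error estimates. We evaluate the matrix with the pull-through formula.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The multipolar gauge}\label{sec:gauge}
Consider a molecule whose electrons are confined to a ball of radius $\ell\le C(\log\epsilon)^2$ around $z$. Suppose that its vector potential is $A^\h(x)+\Phi(ug_x)$. The second, soft, term acts on a separate Fock space with field energy $\Hs$. The function $u$ is real, radial, bounded by $1$ and supported in $|k|\le\epsilon$. The superscript $\h$ refers to the system without the soft photons, and $K^\h:=H^\h-\inf\spec H^\h$.

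Let $\rho:=q\sum_lZ_l\delta_{y_l}-q\sum_i\delta_{x_i}$. Let $\bar\rho$ be a real measure in the ball which does not depend on $X$, with total mass zero and total variation at most $C$. We define
\[
\xi_y:=u\int_0^1(y-z)\cdot g_{z+t(y-z)}\dd t,\qquad \xi:=-\int\xi_y\dd(\rho-\bar\rho)(y),\qquad \cU:=e^{\iu\Phi(\xi)}.
\]
The fields $\Phi(ug_{x,a})$ commute with each other. Hence $\cU\Pi_i\cU^*=\Pi_i^\h+q\Phi(b_{x_i})$, where
\[
b_x:=ug_x-\nabla_x\xi_x=u\int_0^1t\,(\curl g)_{z+t(x-z)}\dd t\times(x-z).
\]
Since $\cU a(k)\cU^*=a(k)-\iu\xi(k)/\sqrt2$, the Hamiltonian becomes $H^\h+\Hs+W$, with
\begin{multline}\label{eq:W}
W=\frac q2\sum_i\Big(\Pi_i^\h\cdot\Phi(b_{x_i})+\Phi(b_{x_i})\cdot\Pi_i^\h+q\Phi(b_{x_i})^2+\sigma_i\cdot\Phi(u\curl g_{x_i})\Big)\\
-\Phi(\iu\omega\xi)+\tfrac12\langle\xi,\omega\xi\rangle .
\end{multline}
The arguments of $\Phi$ in \eqref{eq:W} and their first derivatives in $X$ are pointwise $\tO(\omega^{1/2})$. We put $W$ in normal order, and use $\|a(f)\phi\|\le\|\omega^{-1/2}f\|\|\Hs^{1/2}\phi\|$ and $\|a^*(f)\phi\|^2=\|a(f)\phi\|^2+\|f\|^2\|\phi\|^2$. The operator $\Pi_i^\h$ may be moved to either side, at the price of a derivative of $b$. This gives
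\begin{align}
|\langle\phi',W\phi\rangle|&\lesssim\epsilon^{3/2}\big(\|\phi'\|_+\|\Hs^{1/2}\phi\|+\|\Hs^{1/2}\phi'\|\|\phi\|_+\big)+\epsilon^3\|\phi'\|\|\phi\|,\label{eq:W1}\\
\|W\phi\|_-&\lesssim\epsilon^{3/2}\|(\Hs+\epsilon)^{1/2}\phi\|.\label{eq:W2}
\end{align}
In particular, for small $\epsilon$,
\begin{equation}\label{eq:W3}
\pm W\le\tfrac14(K^\h+\Hs)+\tO(\epsilon^3).
\end{equation}
So the soft photons change the ground state energy by $\tO(\epsilon^3)$. All this applies also to two molecules confined around $z_1$ and $z_2$. We then take $\xi=\xi_1+\xi_2$, and $W=W_1+W_2+\langle\xi_1,\omega\xi_2\rangle$.

\subsection{Reduction to soft photons and cancellation of the London term}
We fix $0<\delta<1/4$ and set
\[
\eta:=L^{-1+\delta},\qquad\kappa:=\eta^{3-\delta},\qquad\ell:=(\log\kappa)^2 .
\]
For the rest of this section, $\lesssim$ and $\tO$ allow powers of $\log L$. Note that $\eta^3\ll\kappa$, and that $\kappa^3$, $\eta^3\kappa^2$ and $\eta^6\kappa$ are at most $\eta^8$. Since $\delta$ is arbitrary, it suffices to prove (a), (b), (c) with errors $\tO(\eta^4)$, $\tO(\eta^7)$, $\tO(\eta^8)$.

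The following operations change $\cE_\tau$ by $\tO(\eta^8)$.
\begin{enumerate}
\item By Lemmas \ref{lem:loc} and \ref{lem:agmon}, we may confine $N_j$ electrons to the ball of radius $\ell$ around $z_j$. The balls are disjoint, so we may label the electrons by their molecule and require antisymmetry only within each molecule.
\item By Section \ref{sec:gauge}, we may delete the modes $|k|<\kappa$.
\item Let $\chi,\bar\chi\ge0$ be smooth radial functions with $\chi^2+\bar\chi^2=1$, such that $\chi=1$ for $|k|\le1$ and $\chi=0$ for $|k|\ge2$. We add an uncoupled copy of the modes $\eta\le|k|\le2\eta$ and rotate each mode with its copy. The field becomes the sum of two independent fields. The hard field has modes $|k|\ge\eta$ and form factor $\varphi\bar\chi(k/\eta)$. The soft field has modes $\kappa\le|k|\le2\eta$ and form factor $u:=\chi(k/\eta)\one(|k|\ge\kappa)$.
\item By Lemma \ref{lem:dec}, we may give each molecule its own copy of the hard field.
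\end{enumerate}

Let $h_{z,I}$, $I=1,\dots,6$, be the components of $u\,(-\iu\omega g_z,\curl g_z)/\sqrt2$. Then $a(h_{z,I})+a^*(h_{z,I})$ are the soft electric and magnetic fields at $z$. Their propagator is
\[
G_{IJ}(t,z-z'):=\langle h_{z,I},e^{-t\omega}h_{z',J}\rangle,\qquad t>0.
\]
Clearly $|G|\le C\eta^4$ and $\int_0^\infty|G|\dd t\le C\eta^3$. Let $G^\infty$ be the same integral with $u\equiv1$. Differentiating $(2\pi)^{-3}\int(2\omega)^{-1}e^{-t\omega+\iu k\cdot z}\dd k=(4\pi^2(t^2+|z|^2))^{-1}$, we find
\begin{equation}\label{eq:G}
G^\infty(t,z)=\frac1{\pi^2(t^2+|z|^2)^3}
\begin{pmatrix}t^2-|z|^2+2zz^T&-2\iu t\,z\times\\2\iu t\,z\times&t^2-|z|^2+2zz^T\end{pmatrix}.
\end{equation}
The integral of a diagonal block over $t>0$ is $\frac12\nabla\nabla^T(4\pi|z|)^{-1}$, which equals $T/(2L^3)$ at $z=Le_1$. Moreover,
\begin{equation}\label{eq:GG}
\int_0^\infty|G(t,z)-G^\infty(t,z)|\dd t\le C\kappa^3\qquad\text{for }|z|\ge L/2.
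\end{equation}
Indeed, the modes $|k|<\kappa$ contribute at most $C\kappa^3$. The remaining symbol is $(1-\chi(k/\eta)^2)e^{-t\omega}$ times a smooth homogeneous function of degree one. Integrating by parts $n\ge5$ times bounds its contribution to \eqref{eq:GG} by $C_n\eta^3(\eta L)^{-n}$.

We treat the three parts of the theorem together. Let $(\nu_1,\nu_2)$ be $(1,1)$ in case (a), $(1,0)$ in case (b), and $(0,0)$ in case (c). If $\nu_j=1$ we put $\bar\rho_j:=0$. If $\nu_j=0$, the ground state of $H_j^\kappa$ is simple by Theorem \ref{thm:IR}, and $\bar\rho_j$ is the expectation of $\rho_j$ in it. We apply Section \ref{sec:gauge} to the soft field with these measures.

Let $D(\rho,\rho'):=\iint(4\pi|y-y'|)^{-1}\dd\rho(y)\dd\rho'(y')$, so that $I_\tau=D(\rho_1,\rho_2)$. For $y$ near $z_1$ and $y'$ near $z_2$, the number $\langle\xi_y,\omega\xi_{y'}\rangle$ is the line integral, over $[z_1,y]$ and $[z_2,y']$, of the upper left block of $2\int_0^\infty G\dd t$. By \eqref{eq:GG}, this block is $-\nabla_y\nabla_{y'}^T(4\pi|y-y'|)^{-1}+O(\kappa^3)$. The measures $\rho_j-\bar\rho_j$ have mass zero, so the end points $z_j$ do not contribute, and
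\[
\langle\xi_1,\omega\xi_2\rangle=-D(\rho_1-\bar\rho_1,\rho_2-\bar\rho_2)+\tO(\kappa^3).
\]
Thus $I_\tau+\langle\xi_1,\omega\xi_2\rangle=v_1+v_2+\tO(\kappa^3)$, where
\[
v_1(X_1):=D(\rho_1,\bar\rho_2),\qquad v_2(X_2):=D(\bar\rho_1,\rho_2-\bar\rho_2).
\]
These potentials are $\tO(\eta^3)$, and $v_j=0$ unless $\nu_{j'}=0$. Using Theorem \ref{thm:IR}(a), we arrive at
\begin{equation}\label{eq:red}
\begin{gathered}
\cE_\tau=E_1+E_2+\inf\spec H'+\tO(\eta^8),\\
H':=\Hs+\sum_{j=1,2}\big(H_j^\h+W_j+v_j-E_j^\kappa\big).
\end{gathered}
\end{equation}
The ground state energy of $H_j^\h$ is $E_j^\kappa+\tO(\eta^3)$. Hence \eqref{eq:W3} gives $H'\ge\frac12(K_1^\h+K_2^\h+\Hs)-\tO(\eta^3)$. Lemma \ref{lem:compact} and the min-max principle then imply
\begin{equation}\label{eq:count}
\dim\Ran\one(H'<\kappa/4)\le\dim\cG_1\,\dim\cG_2 .
\end{equation}

\subsection{Merging the photon clouds}
We now let each molecule have its own soft Fock space, with operators $a_j(k)$ and photon number $\cN_j$, and put $\cN:=\cN_1+\cN_2$. The operator
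\[
\hat K_j:=H_j^\h+H_{\mathrm s,j}+W_j-E_j^\kappa
\]
is unitarily equivalent to $K_j^\kappa$ plus the energy of uncoupled modes with $|k|\ge\eta$. In the rest of this section $P_j$ denotes the projection $\one(\hat K_j\le\kappa/2)$, whose range we identify with $\cG_j$ by Theorem \ref{thm:IR}(c). We put
\[
H_0:=\hat K_1+\hat K_2,\qquad P:=P_1P_2,\qquad R:=H_0^{-1}P^\perp .
\]
Then $\|H_0P\|\lesssim\kappa^3$ and $\|R\|\le2/\kappa$.

Let $J_j(k):=[a_j(k),W_j]$ and $J_j(k,k'):=[a_j(k),J_j(k')]$. In terms of the transformed kinetic momenta $\Pi_i=\Pi_i^\h+q\Phi(b_{x_i})$,
\begin{equation}\label{eq:J}
\sqrt2\,J_j(k)=\frac q2\sum_i\Big(\Pi_i\cdot b_{x_i}(k)+b_{x_i}(k)\cdot\Pi_i+u\,\sigma_i\cdot\curl g_{x_i}(k)\Big)-\iu\omega\xi_j(k).
\end{equation}
So $J_j(k)$ and $J_j(k)^*$ are observables of $H_j^\kappa$ multiplied by $\tO(\omega^{1/2})$. Their commutators with $a_j(k')$ are functions of $X_j$ of size $\tO(\sqrt{\omega\omega'})$. By time reversal and the choice of $\bar\rho_j$,
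\begin{equation}\label{eq:center}
P_jJ_j(k)P_j=0\qquad\text{if }\nu_j=0 .
\end{equation}

Let $\cI$ be the second quantization of $(f_1,f_2)\mapsto f_1+f_2$, which maps the two soft Fock spaces to one. On the sector $\cN=n$ it has norm $2^{n/2}$. It intertwines the free field energies and satisfies $a^*\cI=\cI a_1^*=\cI a_2^*$ and $a\cI=\cI(a_1+a_2)$. Writing $W_j$ in normal order, we obtain on vectors in the form domain with finitely many soft photons
\begin{equation}\label{eq:inter}
H'\cI=\cI(H_0+\cW),\qquad\cW:=\sum_{j=1,2}(v_j+\cA_j+\cB_j),
\end{equation}
where
\[
\cA_j:=\int J_j(k)^*a_{j'}(k)\dd k,\qquad\cB_j:=\frac12\iint J_j(k,k')^*a_{j'}(k)a_{j'}(k')\dd k\dd k'.
\]
The perturbation $\cW$ is not symmetric.

\begin{lemma}\label{lem:est}
Let $\Psi\in\Ran P$ be a unit vector, $f:=P^\perp\cW\Psi$ and $y:=Rf$.
\begin{itemize}
\item[(i)] For $\phi\in\{\Psi,y\}$ and each fixed $n$, we have $\|a_{j_1}(k_1)\cdots a_{j_n}(k_n)\phi\|_+\lesssim\prod_i\omega_i^{-1/2}$.
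\item[(ii)] $\|P_j^\perp a_j(k)\Psi\|_+\lesssim\omega^{1/2}$. If $\nu_j=0$, then $P_ja_j(k)P_j=0$ and
\[
\|a_j(k)a_j(k')\Psi\|_+\lesssim\sqrt{\omega\omega'}/(\omega+\omega').
\]
\item[(iii)] $\|\cA_j\Psi\|\lesssim\eta^{4-\nu_{j'}}$, $\|\cB_j\Psi\|\lesssim\eta^6$ and $\|R\cA_j\Psi\|+\|y\|_+\lesssim\eta^3$. In case \textup{(c)}, $\|R\cA_j\Psi\|\lesssim\eta^4$.
\item[(iv)] If $\nu_j=0$, then $\|\cN_j^{1/2}y\|_+\lesssim\eta^4$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\Psi$ is a product of eigenvectors of $\hat K_1$ and $\hat K_2$, with eigenvalues $\mu_j=\tO(\kappa^3)$. Here $\mu_j=0$ if $\nu_j=0$, and always $\omega-\mu_j\ge\omega/2$. The pull-through formula of Lemma \ref{lem:pull} reads
\begin{equation}\label{eq:pull}
(H_0+\omega)a_j(k)\phi=a_j(k)H_0\phi-J_j(k)\phi .
\end{equation}
It gives
\begin{align}
(\hat K_j-\mu_j+\omega)a_j(k)\Psi&=-J_j(k)\Psi,\label{eq:pull1}\\
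(\hat K_j-\mu_j+\omega+\omega')a_j(k)a_j(k')\Psi&=-\big(J_j(k)a_j(k')+J_j(k')a_j(k)+J_j(k,k')\big)\Psi.\label{eq:pull2}
\end{align}
With \eqref{eq:dyadic} and \eqref{eq:center} this proves (ii).

For $n$ annihilation operators, the left side of \eqref{eq:pull} contains $H_0+\sum_i\omega_i$. On the right side, apart from the term with $H_0\phi$, one annihilation operator is replaced by $J(k_i)$, or two by $J(k_i,k_l)$. Induction on $n$ gives (i) for $\Psi$. The bounds on $\cA_j\Psi$ and $\cB_j\Psi$ follow by integration, and so does
\begin{equation}\label{eq:f}
\|a_{j_1}(k_1)\cdots a_{j_n}(k_n)f\|\lesssim\eta^3\prod_i\omega_i^{-1/2},\qquad n\ge0.
\end{equation}

Next we write $P^\perp=P_j^\perp+P_jP_{j'}^\perp$. By \eqref{eq:dyadic} and \eqref{eq:pull1},
\begin{align*}
\|RP_j^\perp\cA_j\Psi\|&\lesssim\int\omega^{1/2}\|a_{j'}(k)\Psi\|\dd k\lesssim\eta^{4-\nu_{j'}},\\
\|RP_jP_{j'}^\perp\cA_j\Psi\|&\lesssim\int\omega^{-1/2}\|\hat K_{j'}^{-1}P_{j'}^\perp J_{j'}(k)\Psi\|\dd k\lesssim\eta^3 .
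\end{align*}
The second vector vanishes if $\nu_j=0$. Also $\|Rv_j\Psi\|\lesssim\eta^3$ by \eqref{eq:dyadic}, and $\|R\cB_j\Psi\|\lesssim\eta^6/\kappa\le\eta^3$. Since $\|y\|_+\le C(\|y\|+\|f\|)$, we obtain (iii). The induction above, with \eqref{eq:f} and $\eta^3\le\kappa$, now gives (i) for $y$.

Finally let $\nu_j=0$. By (ii), each term of $a_j(k)f$ is $\tO(\eta^3\omega^{1/2})$, except possibly $a_j(k)\cB_{j'}\Psi$. That term is $\tO(\eta^6\omega^{-1/2})$ by (i), which is no larger because $\omega\ge\kappa$. So \eqref{eq:pull} gives $\|a_j(k)y\|_+\lesssim\eta^3\omega^{-1/2}$, and (iv) follows.
\end{proof}

\begin{proposition}\label{prop:eff}
Let $\sH:=P\cW P-P\cW R\cW P$, and let $p=5,7,8$ in cases \textup{(a), (b), (c)}, respectively. For every Hermitian matrix $\sH'$ on $\Ran P$,
\[
|\inf\spec H'-\min\spec\sH'|\lesssim\|\sH-\sH'\|+\eta^p .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:est}(i), $\|\cN^2\one(\cN\ge18)\phi\|_+\lesssim\eta^{18}$ for $\phi=\Psi,y$. So the photon number may be treated as bounded. On vectors with bounded photon number,
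\begin{equation}\label{eq:cW}
\|\cW\phi\|\lesssim\eta^3\|\phi\|+\eta^2\|\one(\cN\ge1)\phi\|_+ .
\end{equation}
Hence $\|\cW y\|\lesssim\eta^5$, and $\|\cW y\|\lesssim\eta^6$ in case (c). In particular $\|\sH\|\lesssim\eta^3$. With $Z:=(1-R\cW)P$ we have
\[
(H_0+\cW)Z=Z\sH+r+H_0P,\qquad r:=R\cW\sH-P^\perp\cW R\cW P .
\]
Here $Pr=0$ and $\|r\|\lesssim\eta^5$, while $\|r\|\lesssim\eta^6$ in case (c). Let $\cI_0:=\cI\,\one(\cN\le20)$ and $\Xi:=\cI_0Z$. The operator $H_0+\cW$ changes $\cN$ by at most $2$, so \eqref{eq:inter} gives
\begin{equation}\label{eq:quasi}
H'\Xi=\Xi\sH+r',\qquad r'=\cI_0r+\tO(\eta^8),\qquad\Xi^*\Xi=P+\tO(\eta).
\end{equation}

We claim that $\|\Xi^*r'\|\lesssim\eta^p$. The operator $\Delta:=\cI_0^*\cI_0-1$ is bounded, commutes with $\cN$ and vanishes on the soft vacuum. Since $Pr=0$,
\[
\Xi^*r'=P\Delta r+\tO(\eta^8),\qquad\|P\Delta r\|\le C\|\cN^{1/2}P\|\,\|r\| .
\]
As $\|\cN_j^{1/2}P\|\lesssim\eta^{2-\nu_j}$, this settles cases (a) and (c). In case (b) we also use that $\cI$ is isometric on $\{\cN_2=0\}$. Therefore
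\[
\|P\Delta r\|\lesssim\|\cN_2^{1/2}P\|\,\|r\|+\eta\,\|\one(\cN_2\ge1)r\|+\eta^8 .
\]
The only term of $\cW$ which raises $\cN_2$ is the part $a_2^*a_1$ of $\cA_2$, and it is $\tO(\eta^4)$ for bounded photon number. So \eqref{eq:cW} and Lemma \ref{lem:est}(iv) give $\|\one(\cN_2\ge1)\cW y\|\lesssim\eta^6$. It follows that $\|\one(\cN_2\ge1)r\|\lesssim\eta^6$, which proves the claim.

Let $Q:=\one(H'\ge\kappa/4)$. Since $\|\sH\|\ll\kappa$, equation \eqref{eq:quasi} implies $\|Q\Xi\|\le C\|r'\|/\kappa\ll1$. By \eqref{eq:count}, $\Xi_0:=Q^\perp\Xi$ is a bijection from $\Ran P$ onto $\Ran Q^\perp$. Moreover
\[
H'\Xi_0=\Xi_0\big(\sH+(\Xi_0^*\Xi_0)^{-1}\Xi_0^*r'\big),\qquad\|\Xi_0^*r'\|\le\|\Xi^*r'\|+C\|r'\|^2/\kappa\lesssim\eta^p .
\]
Thus the spectrum of $H'$ below $\kappa/4$ is that of a matrix at a distance $s\lesssim\|\sH-\sH'\|+\eta^p$ from $\sH'$. The eigenvalues of this matrix lie in the discs of radius $s$ around those of $\sH'$. By continuity, each connected component of the union of the discs contains one of them. This proves the proposition.
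\end{proof}

\subsection{The effective matrix}
We write $\langle\cdot\rangle_2$ for the ground state expectation of the second molecule when $\nu_2=0$. The amplitudes for the emission of two photons and for the scattering of one are
\begin{align*}
\Sigma_j(k,k')&:=P_j\big(J_j(k)a_j(k')+J_j(k')a_j(k)+J_j(k,k')\big)P_j,\\
\Theta(k,k')&:=\langle a_2(k)J_2(k')^*\rangle_2-\langle J_2(k)\hat K_2^{-1}J_2(k')^*\rangle_2 .
\end{align*}
For a matrix, $\Re$ denotes its Hermitian part.

\begin{lemma}\label{lem:matrix}
In cases \textup{(b)} and \textup{(c)}, up to an error $\tO(\eta^{8-\nu_1})$,
\begin{multline}\label{eq:matrix}
\sH=Pv_1P-\sum_jPv_jRv_jP-\Re\iint\frac{\overline{\Sigma_2(k,k')}\,\Sigma_1(k,k')}{\omega+\omega'}\dd k\dd k'\\
+\iint\Theta(k,k')\,Pa_1^*(k)a_1(k')P\dd k\dd k' .
\end{multline}
\end{lemma}

\begin{proof}
Let $\cA:=\cA_1+\cA_2$ and $\cB:=\cB_1+\cB_2$. If $\nu_j=0$, then $J_j(k)$, $a_j(k)$ and their adjoints have expectation zero in the ground state of molecule $j$. In particular $P_j\cA P_j=0$. Since also $Pv_2P=0$, we have $P\cW P=Pv_1P+P\cB P$.

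Let $\Psi,\Psi'\in\Ran P$ be unit vectors. It remains to compute $-\langle\Psi',\cW y\rangle$, where
\[
y=Rf,\qquad f=\cA\Psi+P^\perp(v_1+v_2)\Psi+P^\perp\cB\Psi .
\]
First, $|\langle\Psi',\cB y\rangle|\lesssim\eta^4\|\cN y\|\lesssim\eta^{8-\nu_1}$. Second, $v_j\ne0$ only if $\nu_{j'}=0$, and $Rv_j\Psi'$ lies in $\Ran P_j^\perp P_{j'}$. This vector is orthogonal to $\cA\Psi$ and to $v_{j'}\Psi$. Hence
\[
\langle\Psi',v_jy\rangle=\langle\Psi',v_jRv_j\Psi\rangle+\tO(\eta^9).
\]
Third, we apply \eqref{eq:pull} to $\Psi'$ and then to $y$. This gives
\begin{equation}\label{eq:Ay}
-\langle\Psi',\cA y\rangle=\sum_j\int\langle a_j(k)\Psi',a_{j'}(k)f\rangle\dd k-\langle\cA\Psi',Rf\rangle+\tO(\kappa^3).
\end{equation}

The parts $P^\perp v_j\Psi$ of $f$ do not contribute to \eqref{eq:Ay}, because molecule $j'$ then enters through one of the vanishing expectations above. The part $P^\perp\cB\Psi$ contributes $\tO(\eta^8)$, by Lemma \ref{lem:est}(iii) and because $\|\cN^{1/2}P^\perp\cB\Psi\|\lesssim\eta^7$ by Lemma \ref{lem:est}(i). So we may replace $f$ by $\cA\Psi$. The sum in \eqref{eq:Ay} becomes the integral over $k$ and $k'$ of
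\begin{align*}
&\langle\Psi',a_1^*(k)a_1(k')\Psi\rangle\langle a_2(k)J_2(k')^*\rangle_2
+\langle\Psi',a_1^*(k)J_1(k')^*\Psi\rangle\langle a_2(k)a_2(k')\rangle_2\\
&+\langle\Psi',a_1(k)a_1(k')\Psi\rangle\langle a_2^*(k)J_2(k')^*\rangle_2
+\langle\Psi',a_1(k)J_1(k')^*\Psi\rangle\langle a_2^*(k)a_2(k')\rangle_2 .
\end{align*}
The integral of the fourth term is $\tO(\eta^{8-\nu_1})$. The second and third terms, together with $P\cB P$, give the matrix
\[
\frac12\sum_j\iint\Sigma_j(k,k')^*\,Pa_{j'}(k)a_{j'}(k')P\dd k\dd k' .
\]
By \eqref{eq:pull2}, this is the third term of \eqref{eq:matrix} up to $\tO(\eta^6\kappa^2)$.

Finally, Lemma \ref{lem:est}(iii) shows that $\langle\cA\Psi',R\cA\Psi\rangle=\langle\cA_2\Psi',R\cA_2\Psi\rangle+\tO(\eta^{8-\nu_1})$. We may replace $R$ by $\hat K_2^{-1}$ in this expression. Indeed, on $\Ran P_1^\perp$ both versions are $\tO(\eta^8)$ by Lemma \ref{lem:est}(ii), and on $\Ran P_1$ they differ by $\tO(\eta^6\kappa^3)$ by \eqref{eq:dyadic}. Together with the first of the four terms, this gives the last term of \eqref{eq:matrix}.
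\end{proof}

\subsection{Evaluation of the coefficients}
Let $\mathcal M_j:=(d_j,m_j)$ if $\nu_j=1$. If $\nu_j=0$, we subtract from this vector its expectation in the ground state of $H_j^\kappa$. We expand $g_x$ around $z_j$ in \eqref{eq:J}, and use $b_x=\frac12u\curl g_{z_j}\times(x-z_j)+\tO(\omega^{3/2})$. This gives
\begin{equation}\label{eq:dip}
J_j(k)=-\sum_I\mathcal M_{j,I}\,h_{z_j,I}(k)+\tO(\omega^{3/2})\times(\text{observable}).
\end{equation}
In the same approximation, the term $\frac{q^2}2\Phi(b_x)^2$ of $W_j$ is $\frac{q^2}8|B\times(x-z_j)|^2$, where $B$ is the soft magnetic field at $z_j$. Its double commutators with $a_j$ and $a_j^*$ produce the last term in the definition of $\beta_j$.

If $\nu_j=0$, time reversal implies $\sR_j(d_{j,a},m_{j,b})+\sR_j(m_{j,b},d_{j,a})=0$. Let $\gamma_j$ be the real symmetric $6\times6$ matrix $\diag(\alpha_j,\beta_j)$. We insert \eqref{eq:pull1} in $\Sigma_j$ and $\Theta$, and use \eqref{eq:dip}, \eqref{eq:dyadic} and Theorem \ref{thm:IR}(c). The result is
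\begin{equation}\label{eq:ampl}
\begin{aligned}
\Sigma_j(k,k')&=-\sum_{I,J}\gamma_j^{IJ}h_{z_j,I}(k)h_{z_j,J}(k')+\tO(\eta\sqrt{\omega\omega'})\qquad(\nu_j=0),\\
\Theta(k,k')&=-\sum_{I,J}\gamma_2^{IJ}h_{z_2,I}(k)\overline{h_{z_2,J}(k')}+\tO(\eta\sqrt{\omega\omega'}).
\end{aligned}
\end{equation}

If $\nu_1=1$, let $\mathsf M_1:=(\sd_1,\sm_1)$ and $\mathsf a(k):=\omega^{-1}\sum_I\mathsf M_{1,I}h_{z_1,I}(k)$. By \eqref{eq:dip}, \eqref{eq:pull1} and Lemma \ref{lem:est}(ii),
\begin{equation}\label{eq:cloud}
PJ_1(k)P=-\omega\,\mathsf a(k)+\tO(\omega^{3/2}),\qquad a_1(k)P=\mathsf a(k)P+\tO(\omega^{1/2}).
\end{equation}
By \eqref{eq:GG}, the six matrices $\int\overline{h_{z_2,I}(k)}e^{-t\omega}\mathsf a(k)\dd k$ are, up to $O(\kappa^3)$ in total variation with respect to $t$, the components of
\[
\sX(t):=\int_t^\infty G^\infty(s,Le_1)\dd s\;\mathsf M_1=\mathsf S(t)+\iu\mathsf T(t).
\]
Here $\mathsf S$ and $\mathsf T$ have Hermitian components, and \eqref{eq:G} gives
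\begin{equation}\label{eq:ST}
\mathsf S(0)=\frac{(T\sd_1,T\sm_1)}{2L^3},\qquad\mathsf T(t)=\frac{L\,(-\Gamma\sm_1,\Gamma\sd_1)}{2\pi^2(t^2+L^2)^2}.
\end{equation}
By \eqref{eq:red} and Proposition \ref{prop:eff}, it remains to identify $\sH$ in each case.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Here $v_1=v_2=0$ and $\sH=P(\cA_1+\cA_2)P+\tO(\eta^5)$. By \eqref{eq:pull1}, the matrices $P\cA_1P$ and $P\cA_2P$ are adjoint to each other up to $\tO(\eta^8)$. By \eqref{eq:dip} and \eqref{eq:cloud}, $P\cA_2P=-(\sd_2,\sm_2)\cdot\sX(0)+\tO(\eta^4)$. Thus $\sH=-2(\sd_2,\sm_2)\cdot\mathsf S(0)+\tO(\eta^4)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
On the confining balls, $I_\tau=\sum_{p=3}^7L^{-p}f_p+\tO(L^{-8})$. So Theorem \ref{thm:IR}(c) gives, in cases (b) and (c),
\begin{equation}\label{eq:static}
\begin{aligned}
Pv_1P&=\sum_{p=3}^7L^{-p}\sF_p+\tO(\eta^8),\\
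Pv_jRv_jP&=\frac{\sR_j(f_{3,j},f_{3,j})}{L^6}+\frac{2\Re\sR_j(f_{3,j},f_{4,j})}{L^7}+\tO(\eta^8)\qquad(\nu_{j'}=0).
\end{aligned}
\end{equation}
Moreover $\sR_j(f_{3,j},f_{3,j})=\frac12(T\sd_{j'})\cdot\alpha_j(T\sd_{j'})$. In case (b) we have $v_2=0$, and $v_1$ gives the first term of \eqref{eq:C6}.

By \eqref{eq:cloud},
\[
\Sigma_1(k,k')=-\omega\,\mathsf a(k)\mathsf a(k')-\omega'\,\mathsf a(k')\mathsf a(k)+\tO\big(\eta(\omega+\omega')/\sqrt{\omega\omega'}\big).
\]
We use \eqref{eq:ampl} and $(\omega+\omega')^{-1}=\int_0^\infty e^{-t(\omega+\omega')}\dd t$. Up to $\tO(\eta^7)$, the last two terms of \eqref{eq:matrix} are then
\begin{multline*}
\sum_{I,J}\gamma_2^{IJ}\Big(2\Re\int_0^\infty\sX_I'\sX_J\dd t-\sX_I(0)^*\sX_J(0)\Big)\\
=\sum_{I,J}\gamma_2^{IJ}\Big(-2\,\mathsf S_I(0)\mathsf S_J(0)+2\iu\int_0^\infty[\mathsf S_I',\mathsf T_J]\dd t\Big).
\end{multline*}
The equality follows from the symmetry of $\gamma_2$ and an integration by parts. By \eqref{eq:ST}, the first sum is $-L^{-6}$ times the second and third terms of \eqref{eq:C6}. For the second sum we need $\iota_n:=\int_0^\infty(1+t^2)^{-n}\dd t$, namely
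\[
\iota_4=\frac{5\pi}{32},\qquad\iota_5=\frac{35\pi}{256},\qquad\iota_6=\frac{63\pi}{512}.
\]
The diagonal block of $G^\infty(t,e_1)$ is
\[
G_0(t):=\frac{\diag(t^2+1,t^2-1,t^2-1)}{\pi^2(1+t^2)^3},
\]
and
\[
\int_0^\infty\frac{G_0(t)\dd t}{\pi^2(1+t^2)^2}=\pi^{-4}\diag(\iota_4,\iota_4-2\iota_5,\iota_4-2\iota_5)=T' .
\]
For $L=1$ we have $\mathsf S'=-(G_0\sd_1,G_0\sm_1)$. By \eqref{eq:ST} and scaling, the second sum is therefore $-L^{-6}$ times the second line of \eqref{eq:C6}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Now $\sm_1=0$, and \eqref{eq:static} gives the terms $\sF_p$, $\mathsf C_6$ and $C_7$. The last term of \eqref{eq:matrix} is $\tO(\eta^8)$ by Lemma \ref{lem:est}(ii). By \eqref{eq:ampl} and \eqref{eq:GG}, the third term is
\[
-\frac1{L^7}\int_0^\infty\tr\big(\gamma_2\,G^\infty(t,e_1)\,\gamma_1\,G^\infty(t,e_1)^T\big)\dd t+\tO(\eta^8).
\]
The integrals of $(t^2+1)^2$, $t^4-1$, $(t^2-1)^2$ and $4t^2$ against $\pi^{-4}(1+t^2)^{-6}\dd t$ are $20$, $-15$, $13$ and $7$ times $(128\pi^3)^{-1}$. Writing the trace in components, we find $\int_0^\infty\tr(\alpha_2G_0\alpha_1G_0)\dd t=\mathcal Q(\alpha_1,\alpha_2)/(128\pi^3)$, and likewise for $\beta$. The off-diagonal blocks of \eqref{eq:G} are imaginary and give the term with the factor $-7$. This is \eqref{eq:CCP}.
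\end{proof}

\section{Proof of Theorem \ref{thm:atoms}}\label{sec:atoms}

We measure lengths in units of $\lambda^{-1}$, and energies and photon momenta in units of $\lambda^2$. The Hamiltonian of one atom keeps the form \eqref{eq:H}. The factor in front of $I_N$ becomes $1$, and the coupling function $q\varphi g_x$ becomes $q\lambda\varphi_1g_{\lambda x}$. As $\lambda\to0$, the quadratic form differs by $o(1)\|\phi\|_+^2$ from that of $H^{\rm S}+H_f$, where $H^{\rm S}:=-\frac12\Delta+I_N$. In particular the ground state energies converge to the Schr\"odinger energies $e(Z,n)$ of $n$ electrons and one nucleus of charge $Z$.

\subsection{Condition (Neutr)}
It suffices to check the strict inequalities for $e(Z,n)$. We have $e(Z,0)=0$, $e(1,1)=-\frac12$ and $e(2,1)=-2$. The variational bound of Hylleraas \cite{Hy} gives $e(2,2)<-2.9$. Dropping the electronic repulsion gives $e(1,3)\ge-\frac98$ and $e(2,4)\ge-5$.

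For $e(1,2)$ we use the method of Bazley \cite{Ba}. Let $\phi_0$ be the product of two hydrogen ground states. Then $\langle\phi_0,|x_1-x_2|\phi_0\rangle=\frac{35}{16}$, so $|x_1-x_2|^{-1}\ge\frac{16}{35}|\phi_0\rangle\langle\phi_0|$ by the Cauchy--Schwarz inequality. Hence
\[
e(1,2)\ge\min\big(-1+\tfrac{16}{35},-\tfrac58\big)=-\tfrac58 .
\]
Hill \cite{Hi} proved that this two-electron operator $h_{12}$ has only one eigenvalue below $-\frac12$, its spin singlet ground state. Thus $h_{12}\ge-\frac12-\frac18p_{12}$, where $p_{12}$ projects onto the spin singlet. After scaling by a factor $2$, the Hamiltonian with $Z=2$ and three electrons is $2\sum_{i<l}h_{il}$. For three spins, $\sum_{i<l}p_{il}\le\frac32$. Therefore $e(2,3)\ge-\frac{27}8$.

The neutral energies of the pairs H--H, H--He and He--He are thus at most $-1$, $-3.4$ and $-5.8$. All other distributions of the electrons have energies at least $-0.625$, $-3.375$ and $-5.375$, respectively. So (Neutr) holds for small $\lambda$.

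\subsection{The ground states and the sign of $\beta$}
The ground state eigenspace of $H^{\rm S}$ has dimension $2$ for hydrogen. For helium it is spanned by one state, with orbital angular momentum and spin both zero. In both cases it lies below the essential spectrum. So the first inequality in Lemma \ref{lem:loc} holds for $H^{\rm S}+H_f$. By the convergence of the forms, the hypothesis of Lemma \ref{lem:agmon} holds for $K^\epsilon$ uniformly in small $\lambda$ and $\epsilon\ge0$.

Section \ref{sec:gauge} and Appendix \ref{app:IR} use only the following properties of the coupling function. It is divergence-free in $x$, its scalar products are real, its derivatives of order $n$ in $x$ are $O(\omega^{n-1/2})$, and its $k$-derivative is $O(1+|x|)$ locally in $k\ne0$. These hold uniformly for $q\lambda\varphi_1g_{\lambda x}$. We can therefore apply the compactness argument of Lemma \ref{lem:compact} to sequences along which both $\lambda\to0$ and $\epsilon\to0$. The limit points are ground states of $H^{\rm S}+H_f$. Hence, for all small $\lambda$ and $\epsilon\ge0$, we have $\dim\cG^\epsilon=1$ for helium and $\dim\cG^\epsilon\le2$ for hydrogen. The convergence holds in $\|\cdot\|_+$ because the energies converge, and with polynomial weights by Lemma \ref{lem:agmon}. It also follows that the proof of Theorem \ref{thm:IR}(b) for helium is uniform in small $\lambda$.

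Let $\psi$ be the ground state of helium. By rotation invariance, its density is radial and its polarizabilities are scalars. We have $\alpha>0$ because $d_3\psi$ is nonzero and orthogonal to $\psi$. With $S:=\sum_i(x_i\times\Pi_i+\sigma_i)_3$, and with the right side expressed in the rescaled units,
\[
\frac{\lambda^2}{q^2}\beta=\frac12\sR(S,S)-\frac16\sum_i\langle\psi,|x_i|^2\psi\rangle .
\]
As $\lambda\to0$ we have $S\psi\to0$, since the limiting state has no angular momentum and no spin. Splitting the spectral integral at a small $s>0$, and using the uniform form of Theorem \ref{thm:IR}(b), we obtain
\[
\sR(S,S)\le Cs^{1/2}+s^{-1}\|S\psi\|^2 .
\]
So $\sR(S,S)\to0$, while $\sum_i\langle\psi,|x_i|^2\psi\rangle$ has a positive limit. Hence $\beta<0$ for small $\lambda$.

For hydrogen, $\cG$ carries a representation of $\mathrm{SU}(2)$ in which $-1$ acts as $-1$. Since $1\le\dim\cG\le2$, it is the spin $\frac12$ representation. By covariance, $\sd$ and $\sm$ are multiples of $\sigma$. The components of $\sd$ commute with time reversal, whose square is $-1$, so they have double eigenvalues and $\sd=0$. The convergence of the ground states gives $\mu/q\to\frac12$.

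\subsection{Conclusion}
Each $f_p$ is a sum, over the charges of one molecule, of harmonic polynomials in their positions. The mean charge distribution of helium is radial and neutral. So if one partner is helium, the expectation of $f_p$ in its ground state vanishes, and all $\sF_p$ are zero. For H and He,
\[
\mathsf C_6=\tfrac12\beta\mu^2\tr T^2=\frac{3\beta\mu^2}{16\pi^2}<0,
\]
and Theorem \ref{thm:main}(b) applies. For two helium atoms, $\mathsf C_6=C_7=0$, $\mathcal Q(\alpha,\alpha)=46\alpha^2$ and $\tr\Gamma\Gamma^T=2$, and Theorem \ref{thm:main}(c) applies. For two hydrogen atoms, the matrix $4\pi\,\sigma_1\cdot T\sigma_2$ has eigenvalues $2,2,0,-4$, and Theorem \ref{thm:main}(a) applies. \qed

\appendix

\section{Some properties of Pauli--Fierz Hamiltonians}

In this appendix $H$ is an operator of the form \eqref{eq:H}, for one or two molecules, and $K:=H-\inf\spec H$. We allow Dirichlet conditions, an additional bounded potential, and several copies of the photon field. Each electron couples to each copy through a real radial form factor, bounded by $1$ and supported in a fixed ball. Adding or deleting uncoupled modes does not change the ground state energy.

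The basic bound is $\|\Phi(f)\phi\|\le2\|\omega^{-1/2}f\|\|H_f^{1/2}\phi\|+\|f\|\|\phi\|$. With the infinitesimal form boundedness of the Coulomb potential, it shows that $\langle\phi,(K+1)\phi\rangle$ is comparable to $\|\phi\|_+^2$, uniformly in large $L$. It also shows that if $H$ and $\tilde H$ differ only in their form factors on $|k|\le\epsilon$, then
\begin{equation}\label{eq:crude}
|\langle\phi,(H-\tilde H)\phi\rangle|\le C\epsilon^{1/2}\|\phi\|_+^2 .
\end{equation}
The first two lemmas are standard, see \cite{BFS,GLL,Gr}. We give proofs in the form that we need.

\begin{lemma}[Exponential decay]\label{lem:agmon}
Let $\cC$ be a closed, permutation invariant set of configurations. Suppose that $K\ge4\gamma\one_{\cC^c}-\gamma$ for some $\gamma>0$, and let $F:=\exp(\sqrt{2\gamma}\dist(X,\cC))$. Then
\[
\|F\phi\|_+\le C\big(\|\phi\|+\|F(K+s)\phi\|\big)\qquad\text{for }s\ge0,\ \phi\in D(K),
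\]
and $\|F\phi\|_+\le C\|\phi\|$ on $\Ran\one(K\le\gamma)$. Confining the electrons to the $\ell$-neighborhood of $\cC$ raises the ground state energy by $O(e^{-c\ell})$ for some $c>0$.
\end{lemma}

\begin{proof}
We replace $F$ by $\min(F,n)$ and let $n\to\infty$ at the end. The IMS formula gives
\[
3\gamma\|F\phi\|^2-4\gamma\|\phi\|^2\le\langle F\phi,KF\phi\rangle\le\Re\langle F\phi,F(K+s)\phi\rangle+\gamma\|F\phi\|^2 .
\]
Hence $\|F\phi\|\le2\|\phi\|+(2\gamma)^{-1}\|F(K+s)\phi\|$. The norm $M$ of $F$ on $\Ran\one(K\le\gamma)$ therefore satisfies $M\le2+M/2$. The bounds in $\|\cdot\|_+$ follow from the second inequality above. For the last statement, we cut off a unit vector in $\Ran\one(K\le s)$ between the distances $\ell/2$ and $\ell$, apply the IMS formula, and let $s\to0$.
\end{proof}

\begin{lemma}[Pull-through formula]\label{lem:pull}
Let $\cN$ count the photons in a set of modes on which $\omega$ is bounded and bounded away from zero. If $\phi\in D(K)$ and $K\phi\in D(\cN^{p/2})$ for an integer $p\ge1$, then $\|\cN^{p/2}\phi\|_+<\infty$. For almost every such mode,
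\[
(K+\omega)a(k)\phi=a(k)K\phi-J(k)\phi,\qquad J(k):=[a(k),H-H_f].
\]
The same holds after the gauge transformation of Section \ref{sec:gauge}.
\end{lemma}

\begin{proof}
Let $F:=\min(\cN+1,n)^{p/2}$. Its commutators with the field operators are bounded relative to $(\cN+1)^{(p-1)/2}$, uniformly in $n$. Therefore
\[
\langle F\phi,KF\phi\rangle\le\|F\phi\|\|FK\phi\|+C\|F\phi\|_+\|(\cN+1)^{(p-1)/2}\phi\|_+ .
\]
Since $\cN\le CH_f$, the first claim follows by induction on $p$. The formula holds when tested against vectors in the form domain with finitely many photons, by the commutation relations. By the first claim it extends to the whole form domain.
\end{proof}

\begin{lemma}[Decoupling of hard photons]\label{lem:dec}
Suppose that the electrons form two groups, confined to sets $D_1,D_2\subset\R^3$ at distance at least $r$. Suppose that both groups couple to one copy of the field through a form factor $w$ which vanishes for $|k|\le\eta$ and satisfies $|\partial^nw|\le C_n\omega^{-|n|}$. If this copy is replaced by two independent copies, one for each group, then the ground state energy changes by at most $C_n(\eta r)^{-2n}$, for every $n\ge1$.
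\end{lemma}

\begin{proof}
We take two copies $a_1,a_2$ of the modes on which $w$ is supported. We couple the first group to $a_1$ and the second to $a_1\cos\vartheta+a_2\sin\vartheta$. The two Hamiltonians to be compared are $H(0)$ and $H(\pi/2)$. Let $\tilde a:=-a_1\sin\vartheta+a_2\cos\vartheta$ and
\[
J_j(k):=\frac{q\,w(k)}{\sqrt2}\sum_{i\text{ in group }j}\Big(g_{x_i}(k)\cdot\Pi_i+\frac12\sigma_i\cdot\curl g_{x_i}(k)\Big).
\]
Then $\langle\phi,\partial_\vartheta H\phi\rangle=2\Re\int\langle J_2(k)\phi,\tilde a(k)\phi\rangle\dd k$ and $[\tilde a(k),H-H_f]=-J_1(k)\sin\vartheta$. For unit vectors $\phi\in\Ran\one(K\le s)$, Lemma \ref{lem:pull} gives, as $s\to0$,
\[
\langle\phi,\partial_\vartheta H\phi\rangle=2\sin\vartheta\,\Re\int\langle J_2(k)\phi,(K+\omega)^{-1}J_1(k)\phi\rangle\dd k+o(1).
\]
The integral is a finite sum of terms $\int_0^\infty\!\int c_t(k)p_t(k)\dd k\dd t$. Here $c_t$ is smooth, is supported in $\eta\le|k|\le C$, and satisfies $|\partial^nc_t|\le C_n\omega^{-1-|n|}e^{-t\omega/2}$. The other factor is
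\[
p_t(k)=\langle e^{-\iu k\cdot x_{i'}}\phi',e^{-tK}e^{-\iu k\cdot x_i}\phi''\rangle,\qquad\|\phi'\|+\|\phi''\|\le C,
\]
where $i$ is in the first group and $i'$ in the second. We extend $e^{-tK}$ by zero off the antisymmetric subspace.

The Fourier transform of the bounded function $p_t$ is supported in $|z|\ge r$. Indeed, the map $(f',f)\mapsto\langle\bar f'(x_{i'})\phi',e^{-tK}f(x_i)\phi''\rangle$ is a distribution on $\R^6$ supported in $\overline{D_2}\times\overline{D_1}$, and $p_t(k)$ is its value on $e^{\iu k\cdot(x'-x)}$. This proves the claim if $\phi'$ and $\phi''$ have compact support in $X$. The general case follows by uniform approximation of $p_t$.

A smooth function which equals $|z|^{-2n}$ for $|z|\ge1$ has an integrable Fourier transform. By scaling, $p_t=\Delta_k^n\tilde p_t$ with $\|\tilde p_t\|_\infty\le C_nr^{-2n}$. Integrating by parts,
\[
\int_0^\infty\Big|\int c_tp_t\dd k\Big|\dd t\le C_nr^{-2n}\int_{|k|\ge\eta}\omega^{-2-2n}\dd k\le C_n(\eta r)^{-2n}.
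\]
We use $\phi$ as a trial state for $H(\vartheta+\vartheta')$ and let $s\to0$. The ground state energy $E(\vartheta)$ satisfies
\[
E(\vartheta+\vartheta')\le E(\vartheta)+C_n(\eta r)^{-2n}|\vartheta'|+C\vartheta'^2
\]
for all $\vartheta,\vartheta'$. Summing over a fine partition of $[0,\pi/2]$, in both directions, proves the lemma.
\end{proof}

Taking $\eta=r^{-1/2}$ and using \eqref{eq:crude}, we see that the entire field can be decoupled with an error $o(1)$ as $r\to\infty$.

\begin{lemma}[Localization of the electrons]\label{lem:loc}
For a neutral molecule and every sufficiently small $\gamma>0$, there is $r>0$ such that
\[
K\ge5\gamma\one(|X|>r)-\gamma/8 .
\]
For two molecules, let $\cC$ be the set of configurations with $N_j$ electrons within distance $r$ of $z_j$, $j=1,2$. Under Condition \textup{(Neutr)}, there are $\gamma$ and $r$ such that the hypothesis of Lemma \ref{lem:agmon} holds for all large $L$.
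\end{lemma}

\begin{proof}
Let $6\gamma$ be smaller than the gap in \eqref{eq:LL}, and for the second statement also smaller than the gap in (Neutr). We take $N+1$ disjoint spherical shells of width $cr$ in $\{r/2<|x|<r\}$. In every configuration one of them is empty. So there is a symmetric IMS partition of unity, with gradients $O(1/r)$, such that on the support of each function the middle half of one shell is empty. This support splits into disjoint pieces, according to which electrons are inside the shell.

If $N'<N$ electrons are inside, we decouple the field. We also drop the Coulomb interaction of the outer electrons with the inner ones and with the nuclei, which is $O(1/r)$. By \eqref{eq:LL}, $K\ge5\gamma$ on such a piece for large $r$. If all electrons are inside, then $|X|\le r$, and we use $K\ge0$. This proves the first statement.

For two molecules we argue in the same way for the operator $H-4\gamma\one_{\cC^c}$, with slabs of width $cL$ in $\{L/3<x\cdot e_1<2L/3\}$. On a piece with $n\ne N_1$ electrons on the side of $z_1$, this operator is at least $E_1+E_2$ for large $L$, by decoupling and (Neutr). On a piece with $n=N_1$ we bound $\one_{\cC^c}$ by $\sum_j\one(|X_j|>r)$ before decoupling. The first statement then gives the lower bound $E_1+E_2-\gamma/4-o(1)$. Finally, confining $N_j$ electrons within distance $L/4$ of $z_j$ and decoupling gives $\cE_\tau\le E_1+E_2+o(1)$.
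\end{proof}

\section{Proof of Theorem \ref{thm:IR}}\label{app:IR}

By \eqref{eq:crude} and Lemmas \ref{lem:loc} and \ref{lem:agmon}, $E^\epsilon\to E$, and Lemma \ref{lem:agmon} applies to $K^\epsilon$ uniformly for small $\epsilon\ge0$, with $\cC=\{|X|\le r\}$.

\subsection{The gap of the regularized Hamiltonian}
At small coupling, gaps of the size of the infrared cutoff are known from \cite{BFP}. For arbitrary coupling we apply the compactness method of \cite{Ge,GLL} to a whole spectral subspace.

\begin{lemma}\label{lem:compact}
For small $\epsilon\ge0$ we have $\dim\cG^\epsilon\le\dim\cG<\infty$, and $\|a(k)\phi\|\le C\omega^{-1/2}\|\phi\|$ for $\phi\in\cG^\epsilon$. This remains true if the confining ball in $H^\epsilon$ is enlarged and the form factor is changed on $\epsilon\le|k|\le2\epsilon$ to any radial function with values in $[0,1]$.
\end{lemma}

\begin{proof}
We write $K$ for $K^\epsilon$. Let $\phi\in\cG^\epsilon$ be a unit vector, so that $K\phi\in\cG^\epsilon$ and $\|K\phi\|\le\epsilon/2\le\omega/2$. Let $w$ be the form factor. By exponential decay,
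\[
J(k)\phi=\frac{q\,w(k)}{\sqrt2}\,g_0(k)\cdot\sum_i\Pi_i\phi+O(\omega^{1/2}).
\]
With $\bar x:=\sum_ix_i$ we have $\sum_i\Pi_i=\iu[K,\bar x]$, and
\[
\|(K+\omega)^{-1}[K,\bar x]\phi\|\le\|\bar x\phi\|+\omega^{-1}\|\bar xK\phi\|\le C .
\]
So $(K+\omega)^{-1}J(k)$ has norm at most $C\omega^{-1/2}$ on $\cG^\epsilon$. Iterating Lemma \ref{lem:pull} gives the convergent series
\[
a(k)\phi=-\sum_{n\ge0}(K+\omega)^{-n-1}J(k)K^n\phi .
\]
This proves the bound on $a(k)\phi$, and shows that $a(k)\phi=0$ outside the support of $\varphi$. The terms with $n\ge1$ add up to $O(\epsilon\omega^{-3/2})\one(\omega\ge\epsilon)$, which tends to zero in $L^2$ of that support as $\epsilon\to0$.

Now let $\epsilon_n\to0$, where $\epsilon_n=0$ is allowed, and let $\phi_n\in\cG^{\epsilon_n}$ be unit vectors. We regard them as elements of the full Hilbert space. The functions $k\mapsto(K+\omega)^{-1}J(k)\phi_n$ are dominated by $C\omega^{-1/2}$. On each compact set not containing $0$ they are equicontinuous for large $n$. We approximate them by step functions with a fixed partition. For every $s>0$ we obtain a finite rank projection $\pi$ on the one-photon space such that
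\[
\limsup_n\langle\phi_n,\mathrm d\Gamma(1-\pi)\phi_n\rangle\le s .
\]
So, up to a vector of squared norm $s+o(1)$, $\phi_n$ has all its photons in $\Ran\pi$. The expected photon number and the norms of $\nabla\phi_n$ and $|X|\phi_n$ are bounded. By Rellich's theorem, $(\phi_n)$ is relatively compact.

By \eqref{eq:crude} and lower semicontinuity, every limit point is a ground state of $H$. Taking $\epsilon_n=0$ shows that $\dim\cG<\infty$. Taking orthonormal families shows that $\dim\cG^\epsilon\le\dim\cG$ for small $\epsilon$.
\end{proof}

\subsection{Comparison of two scales}
Let $0\le\epsilon'\le\epsilon$. In this subsection we write $K$ and $P$ for $K^{\epsilon'}$ and $P^{\epsilon'}$. We apply Section \ref{sec:gauge} to the modes $\epsilon'\le|k|<\epsilon$, with $\ell=(\log\epsilon)^2$ and $\bar\rho=0$. Together with Lemma \ref{lem:agmon}, it gives $|E^{\epsilon'}-E^\epsilon|\lesssim\epsilon^3$.

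Let $\zeta$ be a smooth symmetric cutoff which equals $1$ for $|X|\le\ell/2$ and is supported in $|X|<\ell$. We put
\[
\hat\phi:=\cU\zeta\phi,\qquad H_0:=K^\epsilon+\Hs,\qquad Q:=(1-P^\epsilon)\otimes1 .
\]
Then $H_0\ge\epsilon/2$ on $\Ran Q$. All vectors to which we apply $\zeta$ decay exponentially by Lemma \ref{lem:agmon}, so the errors caused by $\zeta$ are smaller than any power of $\epsilon$. If $\phi\in D(K)$ and $\|F\phi\|_+\lesssim1$, with $F$ as in that lemma, then
\begin{equation}\label{eq:hat}
(H_0+W)\hat\phi=\widehat{K\phi}+\tO(\epsilon^3).
\end{equation}

\emph{States of low energy.} Let $\phi\in\Ran\one(K\le\epsilon/8)$ be a unit vector. By \eqref{eq:hat} and \eqref{eq:W3},
\begin{equation}\label{eq:energy}
\|H_0^{1/2}\hat\phi\|^2\lesssim\|K\phi\|+\epsilon^3 .
\end{equation}
Hence $\|W\hat\phi\|_-\lesssim\epsilon^2$ by \eqref{eq:W2}, and $Q\hat\phi=H_0^{-1}Q\widehat{K\phi}+\tO(\epsilon)$. The norm $M$ of $\phi\mapsto Q\hat\phi$ on this spectral subspace satisfies $M\le M/4+\tO(\epsilon)$. Therefore
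\begin{equation}\label{eq:Qphi}
\|Q\hat\phi\|\lesssim\epsilon .
\end{equation}

\emph{Proof of \textup{(a)}.} Let $\psi\in\cG^{\epsilon'}$ be a unit vector, first with $\epsilon'=0$. Let $\psi_0\in\cG^\epsilon$ be the component of $(1-Q)\hat\psi$ without soft photons. By Lemma \ref{lem:compact} and $|\xi(k)|\lesssim\omega^{-1/2}$, the expected number of soft photons in $\hat\psi$ is $\tO(\epsilon^2)$. With \eqref{eq:energy} and \eqref{eq:Qphi} we get
\begin{equation}\label{eq:psi0}
\|\hat\psi-\psi_0\|_+\lesssim\epsilon,\qquad\langle\psi_0,K^\epsilon\psi_0\rangle\lesssim\epsilon^3 .
\end{equation}
So $\psi\mapsto\psi_0$ preserves scalar products up to $\tO(\epsilon^2)$. By Lemma \ref{lem:compact} it is a bijection onto $\cG^\epsilon$. This proves (a). Applying (a) to $\epsilon'$, we see that \eqref{eq:psi0} and the bijectivity hold for all $\epsilon'\le\epsilon$.

\emph{Proof of \textup{(b)}.} Let $S^\epsilon$ be the observable $S$ formed with the kinetic momenta of $H^\epsilon$. Since $\cU\Pi_i\cU^*=\Pi_i^\epsilon+q\Phi(b_{x_i})$, we have
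\[
\widehat{S\psi}=S^\epsilon\hat\psi+\tO(\epsilon^2)=S^\epsilon\psi_0+\tO(\epsilon).
\]
Expanding $PS\psi$ in an orthonormal basis of $\cG^{\epsilon'}$, we obtain $\widehat{PS\psi}=P^\epsilon S^\epsilon\psi_0+\tO(\epsilon)$. Thus
\begin{equation}\label{eq:Spsi}
\widehat{P^\perp S\psi}=QS^\epsilon\psi_0+\tO(\epsilon).
\end{equation}
Taking the scalar product with $\hat\phi$ and using \eqref{eq:Qphi} proves (b). The finiteness of $\sR$ and the bounds \eqref{eq:dyadic} follow by dyadic summation.

\emph{Proof of \textup{(c)}.} Let $\epsilon'=0$. We identify $\cG$ with $\cG^\epsilon$ by the unitary part of $\psi\mapsto\psi_0$, which differs from this map by $\tO(\epsilon^2)$. By linearity we may assume that $S$ and $S'$ are symmetric. Let $\psi,\psi'\in\cG$ be unit vectors. The vector $y_0:=(K^\epsilon)^{-1}QS^\epsilon\psi_0$ contains no soft photons. By \eqref{eq:dyadic} and \eqref{eq:W2}, $\|y_0\|_+\lesssim1$ and $\|Wy_0\|_-\lesssim\epsilon^2$. So \eqref{eq:hat} gives
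\[
\langle QS^\epsilon\psi_0,\hat\psi'\rangle=\langle y_0,H_0\hat\psi'\rangle=\tO(\epsilon^2).
\]
The left side equals $\langle S^\epsilon\psi_0,\hat\psi'-\psi_0'\rangle$. The same holds with $\psi$ and $\psi'$ exchanged. Hence, by \eqref{eq:psi0},
\[
\langle\psi,S\psi'\rangle=\langle\hat\psi,S^\epsilon\hat\psi'\rangle+\tO(\epsilon^2)=\langle\psi_0,S^\epsilon\psi_0'\rangle+\tO(\epsilon^2).
\]
Finally let $y:=(K+\epsilon)^{-1}P^\perp S'\psi'$. By \eqref{eq:dyadic} and Lemma \ref{lem:agmon}, $\|Fy\|_+\lesssim1$. Using \eqref{eq:dyadic}, \eqref{eq:Spsi} and \eqref{eq:hat}, we find, up to errors $\tO(\epsilon)$,
\[
\langle\psi,\sR(S,S')\psi'\rangle=\langle P^\perp S\psi,y\rangle=\langle y_0,H_0\hat y\rangle=\langle y_0,\widehat{Ky}\rangle=\langle y_0,QS'^{\epsilon}\psi_0'\rangle .
\]
The last expression is $\langle\psi_0,\sR^\epsilon(S,S')\psi_0'\rangle$. \qed

\end{document}
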